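# The classification of toroidal Dehn surgeries on components of Montesinos links without 1/2-tangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu classified the toroidal Dehn surgeries on Montesinos knots. We extend the classification to surgeries on a component of a Montesinos link whose tangles have denominators at least 3, for any length and any number of components. We also show that exactly one such surgery is reducible.

## 1. Introduction

Let $L\subset S^3$ be a hyperbolic link with exterior $M$. Let $K$ be a component of $L$, and put $K'=L-K$. For a slope $\delta\ne 1/0$ on $\partial N(K)$, let $M(\delta)$ be the result of filling this one torus along $\delta$. The surgery is *toroidal* if $M(\delta)$ contains an incompressible torus that is not boundary parallel.

For Montesinos knots the toroidal surgeries were classified by Wu [Wu1]. Later work of Wu, Meier [Me] and Ichihara–Masai [IM] determined all their exceptional surgeries. Less is known for links. Exceptional surgeries on a component of a 2-bridge link were classified by Goda–Hayashi–Song [GHS] and Ichihara [Ic]; see [IJM] for surgeries on both components. Wu treated certain links containing a ring around two strands [Wu4]. He also proved that complete surgeries on most large arborescent links with all denominators at least 3 are Haken [Wu2]. His survey [Wu3] lists Montesinos links of length 3 as unexplored, and we know of no later classification for them. Here we find all toroidal surgeries on a component of a Montesinos link, under the same hypothesis on denominators as in [Wu2].

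Write $L=L(t_1,\dots,t_n)$ with $t_i=p_i/q_i$ and $n\ge3$, and suppose $L$ is not a knot. There are two possibilities.

* All $q_i$ are odd. Then $L$ has two unknotted components, and a rotation exchanges them.
* At least two $q_i$ are even. Then $K$ runs from one tangle of even denominator to the next. We list the tangles met by $K$ first, and separate them from any others by a semicolon.

Two triples $(L,K,\delta)$ are *equivalent* if a homeomorphism of $S^3$, possibly orientation reversing, carries one to the other.

**Theorem 1.1.** *Let $L$ be a hyperbolic Montesinos link with at least two components, of length $n\ge 3$, with all $q_i\ge3$. Then $M(\delta)$ is toroidal if and only if $(L,K,\delta)$ is equivalent to one of the following.*

1. $L\big(-\frac13,-\frac13,\frac{2+2kr}{3+2ks}\big)$ *with* $3r-2s=1$ *and* $k\neq0$. *Here* $\delta=-2-k$ *if* $|k|\ge2$, *and* $\delta=-2$ *if* $|k|=1$.
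2. $L(-1/3,-1/3,4/5)$, $\delta=-3$.
3. $L(2/3,-2/5,-2/5)$, $\delta=0$.
4. $L(-1/3,-1/7,2/5)$, $\delta=-5$.
5. $L(1/5,1/5,-2/5)$, $\delta=4$; *or* $L(2/5,2/5,-4/5)$, $\delta=0$.
6. $L(1/3,1/3,-1/3,-1/3)$ *or* $L(1/3,-1/3,1/3,-1/3)$, $\delta=0$.
7. $L\big(\frac1{2a},\frac1{2b};t_3,\dots,t_n\big)$, $\delta=a+b$.
8. $L\big(\frac1{2a},\frac1q,\frac1{2b}\big)$ *with $q$ odd*, $\delta=a+b+2q$.
9. $L(-1/4,p/q,-1/4)$ *with* $|2p-q|=1$. *Here* $\delta=0$ *if $p$ is odd, and* $\delta=-4$ *if $p$ is even.*
10. $L(1/6,1/6;-1/3)$, $\delta=4$.
11. $L(1/4,1/4;-2/3)$, $\delta=1$.
12. $L(1/6,1/6;-1/4)$, $\delta=5$.
13. $L(1/4,1/6;-3/10)$, $\delta=4$.
14. $L(1/4,1/8;-2/7)$, $\delta=5$.
15. $L(1/4,-1/6;-1/5)$, $\delta=-2$.
16. $L(1/4,-1/4;-1/6)$, $\delta=-1$.

The parameters may have either sign. Hyperbolic Montesinos knots have no reducible surgery. For links there is one exception.

**Theorem 1.2.** *Under the same hypotheses, $M(\delta)$ is reducible if and only if $(L,K,\delta)$ is equivalent to*

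(R) $\;L(1/4,1/4;-1/3)$, $\delta=3$.

*In this case $M(\delta)$ is the connected sum of a solid torus and a lens space of order 3.*

The theorems and their proofs have the following consequences.

(a) Every toroidal slope is integral, and a component has at most two.

(b) For $n\ge5$, only family (7) occurs.

(c) In (13) and (14), every essential torus meets the core of the filling at least 6 and 8 times, respectively. The tori in [Wu1] meet it at most 4 times.

We do not classify surgeries on links with a tangle of denominator 2, and the answer there has a different form. For odd $q$, the link $L(1/2,-1/2;2/q)$ has the exterior of the Whitehead link, and it has a toroidal slope of denominator $q$. Seifert fibered surgeries and surgeries on several components at once are also not treated.

Section 2 combines the edgepaths of Hatcher–Oertel [HO] and Floyd–Hatcher [FH], and adapts the Euler number of [Wu1] to them. Sections 3 and 4 find all edgepath systems of nonnegative Euler number. Section 5 contains the incompressibility lemmas, and Section 6 proves the theorems.

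## 2. Preliminaries

Our surfaces have nonempty boundary of slope $\delta$ on $\partial N(K)$. They may also have meridional boundary on $\partial N(K')$, which we regard as punctures. For such a surface $F$, let $\hat F\subset M(\delta)$ be obtained by capping off the circles on $\partial N(K)$. Let $m$ be the number of times $F$ meets a meridian of $K$, and let $\Delta$ be the denominator of $\delta$.

### 2.1. The diagrams

Cut $S^3$ into balls $B_1,\dots,B_n$, one for each tangle, along disks $D_1,\dots,D_n$ with a common boundary, the *axis*. Identify $\partial B_i$ with the quotient of $\mathbb R^2$ by the half turns about $\mathbb Z^2$. The ends of the tangle lift to $\mathbb Z^2$, and the axis lifts to the vertical lines of half-integral abscissa.

A tangle has *type* 0, 1 or 2 according to how many of its strands belong to $K$. In type 2 put $\Gamma=\mathbb Z^2$. In type 1 let $\Gamma$ be generated by $(q_i,p_i)$ and $2\mathbb Z^2$. In both cases the ends of $K$ lift to a coset of $\Gamma$.

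The *diagram* of the tangle is the Farey graph of $\Gamma$. Its vertices $\langle p/q\rangle$ are the primitive vectors $\pm\xi$ of $\Gamma$, and its edges are the bases. There are two kinds of vertices.

* If $\xi=(q,p)$, segments with displacement $\xi$ project to arcs joining ends of $K$. This is an *arc vertex*.
* If $\xi=2(q,p)$, the segments pass through ends of $K'$. Pushed off these, they project to loops based at ends of $K$. This is a *loop vertex*, and it occurs only in type 1.

An edge with a loop vertex has length $1/2$, and all other edges have length 1. Following [FH], a type 1 edge between two arc vertices is called a *$D$-edge*.

Consider a system of disjoint essential curves on $\partial B_i$, with $m$ arc ends at each end of $K$. Orient the lifts of its nonvertical components to the right, add their displacement vectors, and divide by $2m$. This gives a point $(u,v)$, and we put $y=v/u$. The system meets the axis $2mu$ times. A vertex is placed at $\xi$ in type 2 and at $\xi/2$ in type 1, and $\langle1/0\rangle$ has $u=0$.

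As in [HT, FH], the arcs of a system are supported on a vertex, an edge or a triangle. Closed curves occur only when all components have the same slope. Apart from the regions between parallel arcs or inside loops, the complement of the arcs lifts to strips, parallelograms or triangles, respectively. On a $D$-edge, each parallelogram is folded about an end of $K'$ at its center. A *corner* is an arc of $\partial N(K)\cap\partial B_i$ between consecutive arc ends.

### 2.2. Candidate systems

An *allowable edgepath* $\gamma_i$ is one of the following.

* A *constant* path. This is a point with $y=t_i$ and $u\ge u_i$, where $u_i=0,\ q_i/2,\ q_i$ in types 0, 1, 2. In type 0 every path is constant.
* A path starting at $\langle t_i\rangle$ along which $u$ does not increase, and which never backtracks or follows two sides of a triangle. It may end inside an edge.

Its length is denoted by $|\gamma_i|$. A *candidate system* consists of allowable paths that end at the same $u$ and satisfy $\sum v_i=0$.

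To build $F_i\subset B_i$, take $m$ parallel bridge disks for each strand of $K$. For a constant path, add $m(u-u_i)/q_i$ *closed disks* separating the two strands. Otherwise perform $m|\gamma_i|$ *moves*. A move is a saddle across a parallelogram or, on a $D$-edge, a push of an arc across $K'$. We choose $m$ so that the numbers of disks and moves are integers.

The arcs in $D_j$ are determined by $m$ and $u$ up to twisting along the axis. This twisting is measured by the vertical displacement of their lifts, which enters $v_j$ and $v_{j+1}$ with opposite signs. So $\sum v_i=0$ is exactly the condition for the $F_i$ to fit together into a *candidate surface* $F$.

### 2.3. Euler numbers and boundary slopes

Put $e_i=u/q_i$ if $\gamma_i$ is constant. Otherwise put $e_i=\frac12-|\gamma_i|$ in type 1 and $e_i=1-|\gamma_i|$ in type 2. The *Euler number* of the system is
$$E=\sum e_i-(n-2)u+1/\Delta .$$

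Give an edge the sign $+$ if $y$ decreases along it, the sign $-$ if $y$ increases, and the sign $0$ if it ends at $\langle1/0\rangle$. The *twist* $\tau$ is the signed sum of the fractions of edges traversed, with type 2 edges counted twice.

**Lemma 2.1.** *We have $\chi(\hat F)=mE$ and $\delta=\tau-\tau_0$, where $\tau_0$ is an integer depending only on $(L,K)$.*

*Proof.* A tangle of type $j$ has $\chi(F_i)=m(e_i+j/2)$. A disk $D_i$ containing $w$ ends of $K$ meets $F$ in $mu+mw/2$ arcs, and the axis meets $F$ in $2mu$ points. Hence $\chi(F)=m(\sum e_i-(n-2)u)$. Capping adds $m/\Delta$ disks.

The slope is counted as in [HO, p. 460]. Frame $K$ by the vertical direction at its ends. A saddle sweeps an arc end through each corner of a parallelogram. The end passes the vertical at the two corners that are neither leftmost nor rightmost. So a saddle contributes $\pm2$ to the intersection of $\partial F$ with the framing, and a push contributes $\pm1$. On an edge to $\langle 1/0\rangle$ the contributions cancel. Dividing by $m$ gives $\tau$. ∎

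Thus $\tau_0$ is the twist of any orientable surface with $m=1$.

* If all $q_i$ are odd, follow $D$-edges to integer vertices, and then vertical $D$-edges until $\sum y_i=0$. This gives a disk.
* Otherwise go to $\langle1/0\rangle$, using $D$-edges in type 1 and the even continued fraction in type 2. A tangle $\frac1{2a}$ contributes $-(a-\operatorname{sgn}a)$. A type 2 tangle $1/q$ contributes $-2(q-\operatorname{sgn}q)$.

**Lemma 2.2.**

(a) *Always $e_i\le u/q_i$.*

(b) *If $\gamma_i$ is nonconstant and $u\ge1$, then $e_i\le\frac{u-1}{q_i-2}$ in type 1, and $e_i\le\frac{u-1}{q_i-1}$ in type 2.*

(c) *Suppose $u\le1$. Then $e_i\le (u-1)/2$ if the tangle has type 1 and $q_i$ is even. If it meets $K$ and $q_i$ is odd, then $e_i\le u-1$.*

(d) *A nonconstant path ending at a vertex has $e_i\le0$. At a type 1 arc vertex it has $e_i\le-1/2$.*

*Proof.* Per unit of length, $u$ drops by at most $q_i$. In the region $u\ge1$ it drops by at most $q_i-2$ in type 1, and by at most $q_i-1$ in type 2. This gives (a) and (b). Parts (c) and (d) follow from the lengths of the edges involved. ∎

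### 2.4. Normal form

**Proposition 2.3.** *If $M(\delta)$ is toroidal, there is a candidate system of slope $\delta$ with $E\ge0$. If $M(\delta)$ is reducible, there is one with $E>0$. Its surface has no more boundary circles on $\partial N(K)$ than a given essential torus or sphere has intersections with the core of the filling.*

*Proof.* We adapt the arguments of [HT, FH, HO]. An essential torus or sphere meeting the core minimally gives an essential surface in $M$. Perform all possible meridional compressions along $K'$. This preserves essentiality and $\chi$. Components missing $\partial N(K)$ have $\chi<0$, because $L$ is hyperbolic. So some component $F$ has slope $\delta$ and $\chi(\hat F)\ge0$, respectively $\chi(\hat F)>0$. Since $F$ is essential,

(∗) no disk in the complement of $F$ is bounded by a corner and an arc in $F$.

Isotope $F$ to meet the meridians of $K$ minimally, then the axis minimally, and then the $D_j$ in as few circles as possible. Each $F_i=F\cap B_i$ is then incompressible. The system $C_i=F\cap\partial B_i$ consists of essential curves meeting the axis minimally. Also,

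(∗∗) $F_i$ has no boundary compression along an arc isotopic, in the complement of $C_i$, to a segment of the axis.

Let $Q$ be the disk separating the strands in $B_i$. Suppose $C_i$ cannot be isotoped off $\partial Q$. An outermost arc of $F_i\cap Q$ gives a boundary compression along a straight segment $\alpha$ of slope $t_i$, and this lowers the intersection number with $\partial Q$. By (∗), $\alpha$ is not parallel to a corner. So $C_i$ is not interior to a triangle, and $\alpha$ crosses a parallelogram, a strip, or a region adjacent to a closed curve.

Suppose $F$ meets the axis. In the last of these three cases, $\alpha$ is isotopic to a segment of the axis, contrary to (∗∗). So $C_i$ has no closed curves, and the compression undoes a move along an edge. On a $D$-edge it also splits off a circle around $K'$. By meridional incompressibility this circle bounds a once-punctured disk of $F$, which we discard.

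Repeat until the surface misses $Q$. What remains lies in two solid tori. By (∗) and incompressibility, it consists of bridge disks and closed disks.

Read backwards, this process gives a constant path or a path from $\langle t_i\rangle$. We check that it is allowable.

* It does not backtrack, because the intersection number with $\partial Q$ is monotone.
* Suppose it followed two sides of a triangle. The two compression arcs at the middle vertex could then be made disjoint, and they would cut off a corner. Their disks would combine to contradict (∗).
* Suppose its last edge increased $u$. The first arc $\alpha$ would then join the two wider sides of a parallelogram. So it would be isotopic to a vertical segment, contrary to (∗∗).
* A Farey path that never follows two sides of a triangle keeps increasing $u$ once it has begun to. Hence $u$ never increases.

Finally suppose $F$ misses the axis. Closed curves of $C_i$ have slope $1/0$, and the same process first removes them. Each goes with an annulus component of $F_i$, an extra saddle, or a twice-punctured disk. The last two lower $\chi$, and annuli alone would close up to a torus component of $F$. So closed curves would give $\chi(\hat F)<m(\sum e_i+1)$. This is impossible, since $\sum e_i\le-1$ by Lemma 2.2(c). Thus there are no closed curves, and the previous argument applies. ∎

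### 2.5. Conventions

In Sections 3 and 4 we fix a candidate system with $E\ge0$, and we work up to equivalence. For a path ending on a given edge, we tabulate the largest possible $e_i$. The actual value is smaller by a nonnegative integer. Twists are tabulated modulo 1, which suffices to determine $\Delta$. The letter $r$ denotes a positive integer.

We will meet the link $L_0=L(-1/3,-1/3,2/3)$, which is not hyperbolic [Oe].

## 3. The case that all $q_i$ are odd

Make all numerators even. The arc vertices are then the fractions with even numerator. We reduce $y$ modulo 2, so the gluing condition is $\sum v_i\equiv0 \pmod{2u}$. The edges ending at $\langle1\rangle$ or $\langle0\rangle$ are as follows.

| | edge | position | $e$ | twist |
|---|---|---|---|---|
| (A) | to $\langle1\rangle$, $r$ odd | $v=u+d$, $\lvert d\rvert=\frac{u-1}r$ | $\lvert d\rvert$ | $-2d$ |
| (B) | $D$-edge to $\langle0\rangle$ | $\lvert v\rvert=\frac{2u-1}{2r}$ | $\lvert v\rvert-\frac12$ | $-v$ |
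| (C) | other edge to $\langle0\rangle$, $r$ odd | $\lvert v\rvert=\frac{2u-1}{r}$ | $\frac{\lvert v\rvert-1}2$ | $-v$ |

**Lemma 3.1.** *We have $u\ge1$. If $n\ge4$, we are in case (6) and $E=0$.*

*Proof.* Lemma 2.2 gives $e_i\le\min(u-1,u/3)$. We need $\sum e_i\ge(n-2)u-1$. The first bound gives $2u\ge n-1$. For $n\ge4$, the second then forces $n=4$, $u=3/2$, and four constant paths with $q_i=3$. Hence $\sum t_i=0$, and $\tau=\tau_0=0$. ∎

From now on $n=3$.

**Lemma 3.2.** *If $u<3/2$, then $E=0$, and we are in case (2) or in case (1) with $r=s=1$.*

*Proof.* Put $h=u-1$, so $0\le h<1/2$ and $\sum e_i\ge h+1-1/\Delta$. Each path ends on (A), on (B), or on (C) with $r\ge3$.

On (A), $|d|\le h$. On the other edges, $0<|v|\le h+\frac12$ and $e\le|v|-\frac12$. Except on (B) with $r=1$, these improve to $|v|\le\frac23(h+\frac12)$ and $e\le0$. We distinguish cases by the number of paths ending on (A).

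*Three.* Gluing requires $u\le3h$, which is false.

*None.* Then $\sum v_i=0$, so $\sum e_i\le2(h+\frac12)-\frac32<h$. This is impossible.

*Two.* Then $|v_3|=|d_1+d_2|\le2h$, so $e_3\le0$. Hence $\sum e_i<h+\frac12$ and $\Delta=1$. But $\tau\equiv v_3$ is not an integer.

*One.* We may assume $v_2+v_3=u-d_1$, and then $v_2,v_3>0$. We have $\tau\equiv-(h+d_1)$, so $\Delta=1$ exactly when $d_1=-h$.

If $d_1\ne-h$, the paths $\gamma_2,\gamma_3$ are not both on (B) with $r=1$. Then $-d_1\le\frac23h-\frac16<\frac16$. So $\sum e_i\le h+|d_1|-d_1<h+\frac13$, contradicting $\Delta\ge2$.

Hence $d_1=-h$, and $\gamma_2,\gamma_3$ lie on the edge from $\langle2/3\rangle$ to $\langle0\rangle$. If $h>0$, then $\gamma_1$ also starts at $\langle2/3\rangle$, and $L=L_0$. So $h=0$ and $E=0$, and $\gamma_1$ is a single edge to $\langle1\rangle$.

Thus $L=L(-\frac13,-\frac13,1+\frac1q)$ with $q$ odd. Lemma 2.1 gives $\delta=(q-1)/2$. Put $k=-(q+3)/2$. This is (2) if $k=1$, and (1) if $|k|\ge2$. ∎

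**Lemma 3.3.** *If $u\ge3/2$, then $E=0$, and we are in case (1), (3), (4) or (5).*

*Proof.* A tangle with $q_i=3$ has a constant path. Every other tangle has $e_i\le(u-1)/3$. Equality holds only on (A) with $r=3$, or for a constant path with $q_i=5$ at $u=5/2$.

CASE 1. *No $q_i$ equals 3.* Equality must hold three times. Three edges (A) do not glue. So all paths are constant, $q_i=5$ and $\sum t_i=0$. This is (5).

CASE 2. *At least two $q_i$ equal 3.* Since $y_3\not\equiv 0$, we may assume all $y_i\equiv2/3$. As $L\ne L_0$, the third path is nonconstant and ends at $\langle2/3\rangle$. Then $u=3/2$ and $E=1-|\gamma_3|$, so $|\gamma_3|=1$.

Thus $\gamma_3$ is a $D$-edge, or two edges through a loop vertex $\langle r/s\rangle$ with $3r-2s=1$. Its starting vector is $(3,2)+2k(s,r)$, with $|k|=1$ or $|k|\ge2$ respectively.

In the first case $\delta$ is the value for $L_0$, namely $-2$. In the second case, compare $\gamma_3$ with the path of $D$-edges through the vectors $(3,2)+2j(s,r)$. They differ by $|k|$ triangles, and their twists differ by $-k$. So $\delta=-2-k$. This is (1).

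CASE 3. *Only $q_1$ equals 3.* Take $y_1=2/3$. Then $e_2+e_3\ge\frac23u-1/\Delta$. This forces $\Delta=1$ and $e_2,e_3\ge(u-2)/3$.

If both paths are constant, one denominator is a multiple of 3. Then $u\ge9/2$ and $e_2+e_3\le u/5+u/9$, which is too small. If one path is nonconstant and ends at a vertex, Lemma 2.2(d) gives $u=2$ and $y=\pm1/2$. Since $\tau$ is integral, the other path does the same, and gluing fails. So both paths end inside edges.

If $u\ge5/2$, then $e_i\le(u-1)/5$, which is too small. For $3/2\le u<5/2$, the edges with $e\ge(u-2)/3$ are (A) with $r\ge3$, the following edges, and their mirror images.

| edge | $v$ | $e$ | twist |
|---|---|---|---|
| $2/5\to0$ | $(2u-1)/4$ | $(2u-3)/4$ | $-v$ |
| $2/5\to1/2$, $u\ge2$ | $1$ | $u-2$ | $2u$ |
| $4/5\to2/3$, $u\ge2$ | $u-\frac12$ | $u-2$ | $\frac12-u$ |
| $2/7\to0$ | $(2u-1)/6$ | $(u-2)/3$ | $-v$ |
| $1/2\to0$ | $(2u-1)/3$ | $(u-2)/3$ | $-v$ |
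| $4/7\to1/2$ | $(2u-1)/3$ | $(u-2)/3$ | $(7-2u)/3$ |

Two edges (A) do not glue. Suppose $\gamma_2$ is on (A). Then $v_3=u/3-d_2$ lies in $[\frac13,\frac{2u-1}3]$, which excludes the third row and all mirror images. In the remaining five rows, $\tau$ is congruent to
$$-\tfrac{2u+3}{12},\qquad\tfrac{4u}3,\qquad-\tfrac{2u+1}6,\qquad-\tfrac13,\qquad\tfrac23 .$$
The only integer value is the second, at $u=9/4$. Then $d_2=-1/4$ and $r=5$, so $t_2\equiv6/7$. Here $E=0$, $\tau=-1$ and $\tau_0=4$. This is (4).

Suppose neither path is on (A). The last three rows are then excluded, since they need a partner with $e=(u-1)/3$. For the first three rows, solve $\pm v_2\pm v_3\in\{-2u/3,\ 4u/3\}$. The only solution in the stated ranges uses the first row twice, at $u=3/2$. Here $E=0$ and $\tau=\tau_0=-1$. This is (3). ∎

## 4. The case that some $q_i$ is even

Exactly two tangles have type 1. By Lemma 2.2, each satisfies $e_i\le(u-1)/2$.

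**Lemma 4.1.** *If $n\ge4$ or $u\le1$, then $E=0$ and we are in case (7) or (8).*

*Proof.* Suppose $u=0$. By Lemma 2.2(c) there is no type 2 tangle, and both type 1 paths have length 1. They therefore pass through integer vertices. This is (7).

Suppose $u>0$. Then $(n-2)u-1\le u-1+(n-2)u/3$, so $n=3$. Assume $u\le 1$.

If there is a type 2 tangle, Lemma 2.2(c) forces $u=1$, and each path is one edge to an integer vertex. This is (8).

Otherwise $y_1+y_2=-t_3$. For $u<1$ the left side lies in $\frac12\mathbb Z$, which is impossible. For $u=1$ we have $\tau\equiv2t_3$, so $\Delta\ge2$ and $E\le\frac13-1+\frac12<0$. ∎

Now let $n=3$ and $u>1$. Consider an edge ending at a vertex $\langle y_0\rangle$ on the line $u=1$, and put $d=v-y_0u$. Then $|d|=(u-1)/r$ and the twist is $-2d$. In type 1, $r$ is even, and $|d|<1/2$ inside the edge.

* If $y_0\in\mathbb Z$, we call the edge *integral*. It starts at $y_0\pm\frac1{r+2}$ in type 1 and at $y_0\pm\frac1{r+1}$ in type 2. Here $e=|d|$.
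* If $y_0\in\frac12+\mathbb Z$, the type is 1. Here $e=2|d|-\frac12$ for $r\equiv2\pmod 4$, and $e=|d|-\frac12$ for $r\equiv0\pmod 4$.

We record two observations.

(4.1) *Let $2\le u<3$. A nonconstant type 1 path with $e\ge(u-2)/4$ ends on an integral edge or, up to symmetry, on the edge $1/6\to1/4$. On the latter, $v=1/2$ and $e=u-5/2$.*

Indeed, on the other edges to $\langle1/2\rangle$ we have $e\le\frac{u-1}3-\frac12$, and on the other edges to $\langle1/4\rangle$ we have $e<0$.

(4.2) *If all paths are constant, then the denominators are $6,6,3$, and $u=3$ and $E=0$.*

Indeed $\sum t_i=0$, so each denominator divides the least common multiple of the other two. Hence the type 1 denominators are not both 4. If $q$ is the larger of them, then $u\geq q/2$ and $E\geq 0$ give $\sum1/q_i\ge1-2/q$. This leaves $(4,6,3)$, $(4,6,4)$ and $(6,6,3)$, and only the last has the divisibility property.

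**Lemma 4.3.** *If $L=L(t_1,t_2;t_3)$, then either $E=0$ and we are in one of cases (10)–(16), or $E=1/2$ and we are in case (R).*

*Proof.* Let $p/q$ be the distance from $t_3$ to $\mathbb Z$, so $q=q_3$ and $2p<q$. We have
$$E=e_1+e_2-u(1-1/q)+1/\Delta .$$
Two constant paths give (10), by (4.2).

Suppose only $\gamma_1$ is constant. Then $u\ge2$ and $(u-1)/4\ge e_2\ge\frac5{12}u-1/\Delta$. So $\Delta=1$, and $\gamma_2$ ends at a vertex. Loop vertices with $u>1$ have $u\ge3$, so this contradicts Lemma 2.2(d).

So neither path is constant. If $u\ge2$, then $e_i\le(u-1)/4$. This gives $\Delta=1$, $u\leq 3$ and $e_i\ge\frac5{12}u-\frac34$. At $u=3$ we would have $e_i\le 1/3$, so $u<3$. By (4.1), both paths end on integral edges.

In all cases, then, both paths end inside edges leading to the line $u=1$. Put $\eta=|d_1+d_2|/u$. Then $\eta\equiv\pm t_3 \pmod{\frac12}$, so $\eta\ne0$. Also $\tau\equiv\pm2u\eta$.

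Suppose $\Delta\ge2$. Then $u<2$, and $e_i\le(u-1)/2$ gives $u/q+1/\Delta\ge1$. So $\Delta=2$, $q=3$ and $u\ge3/2$. For $2u\eta$ to have denominator 2, we need $u=3/2$ and $\eta=1/6$. Equality then holds in $e_i\le(u-1)/2$, so both edges are integral. This contradicts $\eta=1/6$.

Hence $\Delta=1$. It follows that $d_1,d_2$ have the same sign, that $|d_1|+|d_2|=\frac12$, and that $u=1/(2\eta)$.

CASE 1. *Both edges are integral.* Then $u=q/(2p)$, and
$$E\le\frac{3p+1-q}{2p},\qquad \frac1{r_1}+\frac1{r_2}=\frac p{q-2p}\le1 .$$
So $q=3p$ or $q=3p+1$. The first gives $q=3$ and $r_1=r_2=2$, which is (R). The second gives $\frac1{r_1}+\frac1{r_2}=\frac p{p+1}$. Its even solutions are $(4,4)$, $(2,6)$ and $(2,4)$, for $p=1,2,3$. These are (12), (14) and (13).

CASE 2. *Only the first edge is integral.* Then $u=q/(q-2p)$ and $e_1+e_2\le|d_2|\le(u-1)/2$. So $E\le(1-p)/(q-2p)$. Hence $p=1$, $r_2=2$ and $r_1=4/(q-4)$. Thus $q=5$ or $6$, which gives (15) and (16).

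CASE 3. *Neither edge is integral.* Then $e_1+e_2\le0$ and $u=q/(2p)$, so $q=2p+1$. Now $\frac1{r_1}+\frac1{r_2}=p$, so $q=3$ and $r_1=r_2=2$. This is (11).

For $t_1=\frac1{2a}$ and $t_2=\frac1{2b}$, Lemma 2.1 gives $\delta=a+b-1$ in Cases 1 and 2. It gives $\delta=1$ in Case 3. ∎

**Lemma 4.4.** *If the middle tangle has type 2, then $E=0$ and we are in case (8) or (9).*

*Proof.* Here $E=\sum e_i-u+1/\Delta$. Call a system *pretzel* if each path lies in the integral edge leaving $\langle t_i\rangle$, and $\sum d_i=0$. A pretzel system has the link and the twist of (8). Its Euler number is $2\max|d_i|-(u-1)\le0$. So it suffices to show that the system is pretzel or gives (9).

CASE 1. $u<2$. Each $e_i\le(u-1)/2$. Hence $\Delta=1$, each $e_i$ takes its tabulated value, and all $r_i$ are even.

If exactly one edge is not integral, then $\sum d_i=\pm u/2$ and $\tau\equiv\pm u$, which is impossible. Otherwise $\sum d_i=0$. If all edges are integral, the system is pretzel.

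Suppose both type 1 edges are non-integral. They cannot both have $r=2$, since then $|d_2|$ would be $0$ or $u-1$. So $\sum e_i\le2(u-1)-1<u-1$, a contradiction.

CASE 2. *$u\ge2$, and $\gamma_1,\gamma_3$ are nonconstant.* Then $e_1,e_3\le(u-1)/4$ and $e_2\le(u-1)/2$. Equality must hold throughout, and the system is pretzel.

CASE 3. *$\gamma_1,\gamma_3$ are constant.* If $\gamma_2$ is also constant, the system is pretzel by (4.2). Assume it is not.

If $q_1=q_3=4$, then $\gamma_2$ ends at $\langle1/2\rangle$ and $E=1-|\gamma_2|$. This is (9). The path defining $\tau_0$ continues from $\langle1/2\rangle$ to $\langle0\rangle$ if $p$ is even, and to $\langle1\rangle$ if $p$ is odd. This gives the stated slopes.

Otherwise $u\ge3$ and $(u-1)/4\ge e_2\ge\frac7{12}u-1$, which is false.

CASE 4. *$\gamma_1$ is constant and $\gamma_3$ is not.* Then $\frac34(u-1)\ge e_2+e_3\ge\frac34u-1/\Delta$, so $\Delta=1$.

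If $\gamma_2$ is constant, then $u\ge3$ and $\gamma_3$ ends at a vertex. So $e_2+e_3\le u/3$, which is too small. If $\gamma_2$ is nonconstant and $u\ge3$, then $e_2+e_3\le\frac5{12}(u-1)$, which is also too small.

Hence $2\le u<3$ and $q_1=4$. Moreover $e_2\ge(2u-3)/4$, $e_3\ge(u-2)/4$, and $v_2+v_3\equiv\pm u/4\pmod u$. Up to symmetry, $\gamma_2$ lies in one of three edges: $1/3\to0$; $1/5\to0$, with $u=2$; or $1/3\to1/2$, with $u\ge5/2$. On the last of these, $v_2=1$ and the twist is $2u$. We apply (4.1) to $\gamma_3$.

* If both edges are integral, then $\tau\equiv\pm u/2$. So $u=2$, and the system is pretzel.
* If only $\gamma_3$ is on an integral edge, then $d_3=u/4-1$ and $\tau\equiv3u/2$. So $u=8/3$ and $r_3=5$, which is not even.
* If $\gamma_3$ is on $1/6\to1/4$, then $u\ge8/3$. Up to sign, $v_2+v_3$ is $\frac12$, $\frac32$, $\frac u2$ or $\frac u2-1$. None of these is $\pm u/4$ modulo $u$. ∎

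## 5. Incompressibility

For a curve $a\subset\partial X$, let $X[a]$ be the result of attaching a 2-handle along $a$. We use the following published results.

* **[Oe]** If $n=3$ and $\sum t_i\neq0$, every closed incompressible surface in $M$ is boundary parallel.
* **[Ja, CG]** Let $X$ be irreducible and let $S\subset\partial X$ be compressible. If $S-a$ is incompressible, then the surface obtained from $S$ by surgery on $a$ is incompressible in $X[a]$.
* **[ST]** A genus two Heegaard splitting of $T^2\times I$ separating the two boundary tori is stabilized.
* **[Go]** Let $a,a'$ be disjoint curves on a genus two handlebody $X$. If $X[a]$ and $X[a']$ are solid tori and $X[a][a']$ is a ball, then $a,a'$ are dual to a pair of disjoint meridian disks.
* **[Ga]** A knot in a solid torus with a nontrivial solid torus surgery is a 0- or 1-bridge braid.

**Lemma 5.1.** *Let $F$ be the candidate surface found for (2), (3), (4) or (11), or for (8) at $u=1$. Take $m=4$ in (4) and $m=2$ otherwise. In (8), take the two type 2 saddles to be parallel. Then $F$ is connected, separating and essential.*

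*Proof.* Except in (3) and (4), some $F_i$ is connected. In those two cases, no nonempty proper collection of pieces meets the axis equally often from all three balls. So $F$ is connected. It separates because $m$ is even.

Each nonconstant path lies in a single edge $\xi\to\xi'$. Let $x_i$ be the difference of the first coordinates of $\xi$ and $\xi'$. The values are as follows, where c denotes a constant path.

| (2) | (3) | (4) | (8) | (11) |
|---|---|---|---|---|
| $2,2,3$ | c, $4,4$ | c, $5,1$ | $2\lvert a\rvert-2,\ \lvert q\rvert-1,\ 2\lvert b\rvert-2$ | $2,2$, c |

Every component of each $F_i$ is a disk or a once-punctured disk.

Suppose $D$ is a compressing disk for $F$. As in [HO, §2], consider the graph $G=D\cap\bigcup D_j$. It is nonempty, and its vertices on the axis are trivalent. Choose $D$ to minimize the number of these vertices, and then the number of edges. The boundary of each face then meets $\partial B_i$ in essential arcs or circles of the complement of $C_i$, and these cross the axis minimally.

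If a face $f$ has $k$ sides on $F$ and $x$ vertices on the axis, then
$$1=\sum_f\big(\chi(f)-k/2-x/6\big).$$
So some disk face has $k=0$ and $x<6$, or has $k=1$ and $x<3$. We describe the disk faces with $k\le1$. When $k=1$, let $\alpha$ be the side on $\partial B_i$. Its ends lie on the same side of one component of $F_i$.

(i) *If $k=0$, then $\gamma_i$ is constant and $x\ge6$.* The boundary of the face must have slope $t_i$.

(ii) *If $k=1$ and $\gamma_i$ is constant, then $x\ge3$.* The arc $\alpha$ closes up along the boundary of a bridge disk to a curve of slope $t_i$. That curve crosses the axis at least $2q_i$ times, and at most $q_i$ crossings lie on the bridge disk.

(iii) *If $k=1$ and $\gamma_i$ is nonconstant, then $\alpha$ is an arc that undoes the last move. Hence $x\ge x_i$.* At a point inside an edge, any other such arc closes up along $C_i$ to a meridian of $K'$. At a vertex there is also an annular region. There, any other arc closes up to the core, or differs from an undoing arc by a power of the core. (The type 2 band has an undoing arc on each side.) Both the meridian and the core have infinite order in the tangle space.

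This settles (3). In (2) and (8), $G$ is a forest by (i). An outermost component of $G$ cuts off a face with $k=1$ and $x\le1$, contrary to (iii).

Now consider (4) and (11). The constant tangle has a closed disk. The other two paths end inside edges of the same sign. Call an edge of $G$ a *leaf* if it joins a vertex on the axis to $\partial D$.

By minimality, each leaf lies in the hexagonal region of some $D_j$ at an end of $K$. It runs from a side adjacent to the corner to the opposite segment of the axis. Seen from an adjacent ball, it passes the corner on the left or on the right. The two adjacent balls give opposite answers.

In the nonconstant tangles, the only minimal arcs crossing the axis are the undoing arcs. The two leaves of such an arc have the same handedness, by the central symmetry of the parallelogram. This handedness is determined by the sign of the edge, so it is the same in both tangles. In the constant tangle, the only minimal arcs crossing the axis are those in (ii). Each has one left leaf and one right leaf.

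The total numbers of left and right leaves are equal. Hence no undoing arc occurs, and (i)–(iii) contradict the displayed formula.

So $F$ is incompressible. It is not an annulus, so it is essential. ∎

The next lemma adapts Lemmas 7.2 and 7.3 of [Wu1] to a manifold with a second boundary torus.

**Lemma 5.2.** *Suppose $L$ has two components, $n=3$, $\sum t_i\ne0$, and $M(\delta)$ is irreducible. Let $F$ be an essential punctured torus in $M$ with at most four boundary circles, all of slope $\delta$ on $\partial N(K)$. Then $M(\delta)$ is toroidal.*

*Proof.* If $F$ is nonseparating, then $\hat F$ is essential. So assume $F$ separates, and let $X$ be one side. Compress the boundary component of $X$ containing $F$ as far as possible in $X$. The resulting surfaces are spheres or are incompressible in $M$. By [Oe], $X$ is a handlebody, or a compression body with negative boundary $\partial N(K')$.

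Suppose $|\partial F|=2$, and let $a$ be the core of $X\cap\partial N(K)$. By [Ja], $\hat F$ is incompressible in $X[a]$. If $X[a]$ were $T^2\times I$, then by [ST] the curve $a$ would meet a disk of $X$ once. The band sum of two copies of that disk along $a$ would compress $F$. Hence $\hat F$ is essential.

Suppose $|\partial F|=4$. Let $A_1,A_2$ be the annuli of $X\cap\partial N(K)$, with cores $a_1,a_2$. Each $F\cup A_j$ is compressible in $X$. Otherwise, tubing $F$ along $A_j$ and then along the annulus surrounding $A_j$ would give a closed incompressible surface of genus 3. This is Gordon's argument in [Wu1, Lemma 7.2], which is unaffected by the other boundary torus.

Compress $F\cup A_1$ maximally in $X$. The components with boundary are incompressible in $M$ and have genus at most one. If one of them is a punctured torus, the earlier cases apply.

Otherwise we obtain an annulus parallel to $A_2$. Then $X[a_2]$ is a handlebody or compression body of genus two. By [Ja], applied to $F\cup A_2$, the complement of $a_1$ in its positive boundary is incompressible. The argument for $|\partial F|=2$ now applies to $X[a_2]$ and $a_1$. ∎

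**Lemma 5.3.** *Let $L$ and $\delta$ be as in Lemma 5.2, with $K$ unknotted. Let $F$ be an essential separating four-holed sphere, with two boundary circles of slope $\delta$ on $\partial N(K)$ and two meridians of $K'$. Then $M(\delta)$ is toroidal or a solid torus. If $\delta\ne0$, it is toroidal.*

*Proof.* As before, the two sides $X_1,X_2$ are genus two handlebodies. Let $a_j$ and $a_j'$ be the cores of their annuli on $\partial N(K)$ and $\partial N(K')$.

Suppose some $a_j$ is not primitive. It is not a proper power of a primitive element either, since $M(\delta)$ is irreducible. So $\partial X_j-a_j$ is incompressible in $X_j$. Pushed off $\partial N(K')$, this is a twice-punctured torus. It is incompressible on its other side too, since $F$ is essential. Lemma 5.2 applies.

Otherwise both $X_j[a_j]$ are solid tori. Surgery on the unknot gives a prime manifold, so we may assume that $X_1[a_1][a_1']$ is a ball. Then $M(\delta)$ is a solid torus.

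If also $\delta\ne0$, fill in the punctures of $F$. This gives an incompressible annulus in the solid torus $S^3-N(K)$. So $X_1[a_1']$ is a solid torus. By [Go], $F$ is then compressible, a contradiction. ∎

**Lemma 5.4.** *If all $q_i$ are odd, $M(\delta)$ is not a solid torus.*

*Proof.* We argue as in [Ic]. Otherwise, by [Ga], $K$ is a 0- or 1-bridge braid about the unknot $K'$. Such a braid is conjugate to a positive or a negative braid. A positive or negative braid on $w$ strands that closes to the unknot has exactly $w-1$ crossings. So $K$ lies on a torus around $K'$, and $L$ is not hyperbolic. ∎

## 6. The classification

By Proposition 2.3 and Sections 3 and 4, a toroidal surgery belongs to (1)–(16) or (R), and a reducible surgery belongs to (R). In particular, $M(\delta)$ is irreducible in (1)–(16). We now examine each case.

**Cases (5), (6), (9), (10).** We may take $m=1$. Then $F$ spans $K$, misses $K'$, and has $\chi=-1$. So $M(\delta)$ contains a nonseparating torus or a Klein bottle. It is therefore toroidal, unless it is the twisted $I$-bundle over the Klein bottle, which has $H_1=\mathbb Z\oplus\mathbb Z/2$.

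In each case $\delta$ and $\ell=\operatorname{lk}(K,K')$ lie in $\{0,\pm4\}$. So $H_1(M(\delta))=\mathbb Z\oplus\mathbb Z/\gcd(\delta,\ell)$ is not this group.

**Cases (2), (3), (4), (11).** The surface is essential by Lemma 5.1. In (4) it is a four-punctured torus, and Lemma 5.2 applies. In the other cases it is a four-holed sphere, and Lemma 5.3 applies. In (3) we also use Lemma 5.4.

**Case (8).** The pretzel surface $S$ of $L$ is a twice-punctured projective plane. The surface of Lemma 5.1 is $\partial N(S)-K$. The exterior $X$ of $S$ is a handlebody, so $X[K]$ has incompressible boundary by [Ja].

The rest of $M(\delta)$ is a neighborhood of $\partial N(K')$ together with the Möbius band $\hat S$. This is a cable space. So the torus between the two pieces is essential.

**Case (1).** Suppose $|k|=1$. The surface with $m=1$ gives a projective plane meeting $K'$ once. So $K'$ becomes the connected sum of a core of $\mathbb RP^3$ and a knot $J$. By Lemma 5.4, $J$ is nontrivial, so $M(\delta)$ is toroidal.

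Suppose $|k|\ge2$, and start from $L_0$. The constant surfaces with $m=1$ for its two components are disjoint Möbius bands $P$ and $P'$. They bound $K$ and $K'$, each with slope $-2$, and $\operatorname{lk}(K,K')=\pm4$.

Let $c\subset\partial B_3$ be the circle of slope $r/s$. It meets $P$ once and links each component once. The link $L$ arises from $L_0$ by $\pm1/k$ surgery on $c$, which changes the framing of $K$ by $\pm k$.

Perform $-2$ surgery on $K\subset L_0$. The projective plane $\hat P$ meets $c$ once and misses $K'$. So $c\cup K'$ is the connected sum, along $c$, of a core of $\mathbb RP^3$ and a link $c'\cup K'\subset S^3$.

This link has linking number $\pm1\pm2\ne0$, so it is not split. In it, $P'$ has slope $-2+16/2=6$. A Möbius band bounded by the unknot has slope $\pm2$, so $K'$ is now knotted. Thus the exterior $Z$ of $c'\cup K'$ has incompressible boundary and is not $T^2\times I$.

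After the surgery on $c$, we obtain the union of $Z$ and a Seifert manifold over the disk with cone points of orders $2$ and $|k|$. This is toroidal. The slope on $K\subset L$ is $-2+k$ or $-2-k$. Since $t_3$ determines $k$, Section 3 leaves only $-2-k$.

**Case (7).** Let $H$ be the exterior of $K'$ in a ball containing the first two tangles. It is a genus two handlebody, and its group is generated by meridians $x,y$ of the two strands. Let $\Sigma\subset\partial H$ be the four-punctured sphere.

The knot $K$ is isotopic to a curve on $\partial H$ that meets $\Sigma$ in two arcs of slope $0$ and winds around the two strands. This curve represents $x^ay^{-b}$ and has surface framing $a+b$. The surgery therefore turns $H$ into $H[K]\cup Y$, where $Y=(\partial H\times I)[K]$.

The group $\langle x,y\mid x^a=y^b\rangle$ is noncyclic and has nontrivial center. So $H[K]$ has incompressible boundary. A compressing disk of $Y$ is bounded by $K$ or by the boundary of a once-punctured torus containing $K$. The two strand meridians are disjoint and nonparallel, and each meets $K$ once. Hence $\Sigma$ is incompressible in $Y$.

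If $n\ge4$, then $\Sigma$ is also incompressible in the remaining tangle. So $\partial H[K]$ is incompressible. It is not peripheral, since $T^2\times I$ cannot contain an incompressible copy of $\Sigma$.

If $n=3$, the remaining tangle is a 2-handle attached along a curve $c\subset\Sigma$. This curve meets $K$ in $2|p_3|$ points. Together, $c$ and $K$ cut $\Sigma$ into $2|p_3|$ regions. At least two of these are adjacent to punctures, and they do not give rectangles on $\partial H$.

So the arcs of $c-K$ are not all parallel, and $c$ does not lie in a once-punctured torus with $K$. By [Ja], $Y[c]$ has incompressible boundary. It is not $T^2\times I$ by [ST], because $c$ meets $K$ an even number of times.

**Cases (12)–(16) and (R).** Here $\delta=a+b-1$. The surgery reglues $H$ by a Dehn twist along $K$. So $\pi_1M(\delta)$ has generators $x,y$ and one relator, the twisted curve $c$.

Let $A,B$ be loops in $\Sigma$ around the top left and top right punctures. Let $A',B'$ be the corresponding bottom loops, so that $AB=A'B'=xy$. Each loop crosses $K$ once. The twist inserts a copy of $K$ into each, and gives
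$$A=xy^bx^{-a},\quad B=x^ay^{1-b},\quad A'=x^{1-a}y^b,\quad B'=y^{-b}x^ay .$$
For $t_3=-1/q$, the relation is
$$B=(xy)^jA'(xy)^{-j}\quad(q=2j+1),\qquad B=(xy)^jB'(xy)^{-j}\quad(q=2j).$$
As a check on signs, $a=b=1$ and $t_3=-1$ give the trivial link, and the relation becomes $x=y$.

Put $C=(xy)A'^{-1}(xy)^{-1}$. The relator for $t_3=-1/3$ is $BC$. Apply one, two and three half twists about this curve to the slope $0$ curve $AB$. This gives the relators for $t_3=-1/4,\ -2/7,\ -3/10$:
$$ABCB^{-1},\qquad ABCBC^{-1}B^{-1},\qquad ABCBCB^{-1}C^{-1}B^{-1}.$$
After conjugation by $x$ we have
$$AB=yx,\qquad B=x^{a-1}y^{1-b}x,\qquad C=y^{1-b}x^{a-1}y^{-1}.$$

*(R).* Here $BC=(xy^{-1})^3$, so the group is $\mathbb Z*\mathbb Z/3$. Thus $M(\delta)$ is the connected sum described in Theorem 1.2, and it is not toroidal.

*(12).* Put $x=zy$ and $z'=yzy^{-1}$. The relation becomes $z'zz'=zz'z$.

*(13).* Put $x=zy^2$. The relator becomes $[yz^2y,z^3]$. With $w=yz^2$, the group is $\langle w,z\mid[w^2,z^3]\rangle$.

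*(14).* Put $x=zy^3$. The relation becomes $(yz^2y)^2=z^3$. With $w=yz^2$, the group is $\langle s,z,w\mid s^2=z^3,\ w^2=sz^2\rangle$.

*(15).* The relation is $sys=yxy$, where $s=xy^4x$. Eliminating $x$ gives $ysy=(sys)y^2(sys)$. With $w=ys$, this reads $s^{-1}w^2s^{-1}=w^2s^{-1}w^2$.

*(16).* The relation is $[s,g]=1$, where $s=xy^3x$ and $g=yxy$. Eliminating $x$ gives $ysy=gyg$. With $z=sy$, the group is $\langle g,z,s\mid gzg=z^2,\ [s,g]=1\rangle$.

In (12), (14), (15) and (16), the group is an HNN extension or a nontrivial amalgam of the trefoil group along an infinite cyclic subgroup. That subgroup meets the center of the trefoil group trivially. In (13), the group is the amalgam of $\langle w\rangle$ and $\langle w^2,z\mid[w^2,z^3]\rangle$ along $\langle w^2\rangle$, which again misses the center of the second factor.

So each of the five groups splits over $\mathbb Z$ and has trivial center. The splitting shows that $M(\delta)$ is not hyperbolic. The trivial center shows that it is not an atoroidal Seifert manifold. Since $M(\delta)$ is irreducible with nonempty torus boundary, Thurston's hyperbolization theorem shows that it is toroidal.

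This proves Theorems 1.1 and 1.2. ∎

Consequences (a) and (b) of Section 1 are read from the list. For (c), each of (13) and (14) has only one system of the given slope with $E\geq0$. Its paths have lengths $\frac16,\frac13$ in (13) and $\frac18,\frac38$ in (14). So $m$ is divisible by 6 or 8, respectively, and Proposition 2.3 gives the bound.
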